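\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\invt}{\mathsf{inv_3}}
\newcommand{\monot}{\mathsf{monot}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Combinatorics of Theta operators at $q=-1$}
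\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corteel, Josuat-Verg\`es and Vanden Wyngaerd found that the Hilbert series of the Delta conjecture has nonnegative coefficients at $q=-1$. We prove the same for every symmetric function obtained from $\nabla e_m$, $\nabla E_{m,r}$ or $\nabla\omega p_m$ by applying operators $\Theta_{s_\lambda}$ and $\Delta_{h_l}$, in any number and in any order. For $\Theta_f\nabla e_m$ we give an explicit formula in terms of two-column Hall--Littlewood polynomials and simsun permutations. We also prove the recurrence that these authors conjectured. Finally, we determine how far positivity extends beyond the Hilbert series of the Delta conjecture: the coefficient of $x^\mu$ is nonnegative for every number of decorations if and only if $\mu$ is a hook, and we list the cases in which all monomial coefficients are nonnegative.
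\end{abstract}

\tableofcontents

\section{Introduction}

The shuffle theorem \cite{CM} expresses $\nabla e_n$, the Frobenius characteristic of the diagonal harmonics, as a sum over labelled Dyck paths. Many of its extensions can be phrased with the \emph{Theta operators} of \cite{DIV}. The \emph{Delta conjecture} \cite{HRW} concerns $\Theta_{e_k}\nabla e_{n-k}=\Delta'_{e_{n-k-1}}e_n$, and its extended version applies $\Delta_{h_l}$ to this function. The \emph{Theta conjecture} \cite{DIV,II} concerns $\Theta_{e_k}\Theta_{e_l}\nabla e_m$, while $\Theta_{e_\lambda}e_1$ is related to tiered trees \cite{DILRV}. For $F$ homogeneous of degree $n$, we write $\Hilb F=\langle F,h_1^n\rangle$ for its \emph{Hilbert series}.

Corteel, Josuat-Verg\`es and Vanden Wyngaerd \cite{CJV} evaluated at $q=-1$ the Hilbert series of the combinatorial side of the valley Delta conjecture. Assuming that conjecture, their main theorem reads
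\begin{equation}\label{eq:CJV}
\sum_{k=0}^{n-1}z^k\,\Hilb\Delta'_{e_{n-k-1}}e_n\Big|_{q=-1}=\sum_{\sigma\in\mathfrak S_n}t^{\invt(\sigma)}z^{\monot(\sigma)},
\end{equation}
with two statistics that we recall in Section~\ref{sec:perm}. At $z=0$ this is a $t$-analogue of the Euler numbers. They observed similar positivity in other examples and asked for a more general framework. Corteel, Lazar and Vanden Wyngaerd \cite{CLV} then treated decorated square paths. Recently, Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ} proved the Theta conjecture, and with it the valley Delta conjecture, so that \eqref{eq:CJV} is now unconditional. Their formula for $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ becomes a signed sum at $q=-1$.

Our main result covers all Theta operators. Put $[m]=[m]_t=(1-t^m)/(1-t)$ for $m\in\mathbb Z$. Define $d_{n,j}\in\N[t]$ for $0\le 2j\le n$ by $d_{0,0}=1$ and
\begin{equation}\label{eq:d}
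d_{n,j}=[j+1]\,d_{n-1,j}+[n+1-2j]\,d_{n-1,j-1},
\end{equation}
with $d_{n,j}=0$ outside this range. These polynomials $t$-count simsun permutations with $j$ descents (Remark~\ref{rem:simsun}). Let $Q'_\nu=\sum_\lambda K_{\lambda\nu}(t)s_\lambda$, where the $K_{\lambda\nu}(t)\in\N[t]$ are the Kostka--Foulkes polynomials.

\begin{thm}\label{thm:main}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item For every homogeneous symmetric function $f$ of degree $n-m$ with rational coefficients,
\[
\Hilb\Theta_f\nabla e_m\Big|_{q=-1}=t^{m-1}\sum_{j}d_{n-1,j}\,\big\langle Q'_{(2^j,1^{n-1-2j})},\,f\,h_{m-1}\big\rangle .
\]
\item Let $F$ be one of $\nabla e_m$, $\nabla E_{m,r}$, $\nabla\omega p_m$, and let $W$ be any product of operators $\Theta_{s_\lambda}$ and $\Delta_{h_l}$. Then $\Hilb WF\,|_{q=-1}\in\N[t]$.
\end{enumerate}
\end{thm}

For instance, for every $\lambda\vdash n$ we get
\[
\Hilb\Theta_{s_\lambda}e_1\Big|_{q=-1}=\sum_j d_{n,j}\,K_{\lambda,(2^j,1^{n-2j})}(t).
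\]
The case $f=e_k$ gives a proof of \eqref{eq:CJV} that does not use the Delta conjecture, and a new expansion of both its sides. Along the way we prove the conjecture that closes \cite{CJV}.

\begin{thm}\label{thm:perm}
For $n\ge1$, both sides of \eqref{eq:CJV} are equal to
\begin{equation}\label{eq:product}
\sum_j t^{\binom{j+1}2}d_{n-1,j}\prod_{i=1}^{n-1-j}(z+t^i).
\end{equation}
Let $D_{n,j}$ be the sum of $t^{\invt(\sigma)}$ over the $\sigma\in\mathfrak S_n$ with $\monot(\sigma)\le j$. For $n\ge2$ and $0\le j<n$,
\begin{equation}\label{eq:conj}
D_{n,j}=t^{n-j-1}[j+1]\,D_{n-1,j+1}+[n-j-1]\,D_{n-1,j-1}.
\end{equation}
\end{thm}

One would like to replace $h_1^n$ by an arbitrary $h_\mu$, as suggested in \cite{CJV} for $\nabla e_n$. This is not always possible, and we find the exact range in each of the parameters $\mu$ and $k$.

\begin{thm}\label{thm:range}
For $\mu\vdash n$ and $0\le k<n$, let $C_{k,\mu}=\langle\Delta'_{e_{n-k-1}}e_n,h_\mu\rangle|_{q=-1}$.
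\begin{enumerate}[(i)]
\item Fix $\mu$. Then $C_{k,\mu}\in\N[t]$ for all $k$ if and only if $\mu$ is a hook. In that case we also have $\langle\Theta_{e_k}\Theta_{e_l}\nabla e_{n-k-l},h_\mu\rangle|_{q=-1}\in\N[t]$ whenever $k+l<n$.
\item Fix $n$ and $k$. Then $C_{k,\mu}\in\N[t]$ for all $\mu\vdash n$ if and only if $k\le1$, or $k=n-1$, or $k=n-2$ and $n$ is odd.
\end{enumerate}
\end{thm}

The proofs in \cite{CJV,CLV} start from schedule formulas. We will see that the Hilbert series of Theorem~\ref{thm:main} need not be positive sums of products of $q$-integers (Remark~\ref{rem:noschedule}), so we proceed differently. A duality shows that all of them are determined by the symmetric functions $\Theta_{e_1}^{n-1}e_1$. At $q=-1$, and after applying $\omega$, these lie in the cone spanned by the $Q'_\nu$ with at most two columns. The operators dual to $\Theta_{s_\lambda}$ and $\Delta_{h_l}$ preserve this cone.

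\section{Theta operators}

In this section we state the known results that we use, and put the Hilbert series in a dual form.

\subsection{Symmetric functions}

We use plethystic notation as in \cite{Hag08}. Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$, with the Hall scalar product, and let $f^\perp$ be the adjoint of multiplication by $f$. Set
\[
M=(1-q)(1-t),\qquad f^*=f[X/M],\qquad \Omega[X]=\sum_{n\ge0}h_n[X],\qquad (u;t)_n=\prod_{i=0}^{n-1}(1-ut^i).
\]
Give the cell in column $i$ and row $j$ of a partition $\mu$ the weight $q^{i-1}t^{j-1}$. Let $B_\mu$ be the sum of the weights, and $\Pi_\mu$ the product of the $1-q^{i-1}t^{j-1}$ over the cells other than $(1,1)$. The operators $\Delta_f$, $\Delta'_f$, $\nabla$, $\mathbf\Pi$ multiply the modified Macdonald polynomial $\Ht_\mu$ by $f[B_\mu]$, $f[B_\mu-1]$, $e_{|\mu|}[B_\mu]$, $\Pi_\mu$, respectively.

\begin{defi}[\cite{DIV}]
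For $F$ without constant term, $\Theta_fF=\mathbf\Pi\,(f^*\,\mathbf\Pi^{-1}F)$. Moreover $\Theta_f1$ is the constant term of $f$.
\end{defi}

Let $\sD_kF$ be the coefficient of $z^k$ in $F[X+M/z]\,\Omega[-zX]$. We have \cite{GHT}
\begin{equation}\label{eq:basic}
e_n\Big[\frac{XY}M\Big]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},\qquad
\sD_0=1-M\Delta_{e_1},\qquad
\Ht_{(r)}=(q;q)_r\,h_r\Big[\frac X{1-q}\Big],
\end{equation}
for some nonzero scalars $w_\mu$. By the Pieri rule, $e_1\Ht_\mu$ is a combination of the $\Ht_\nu$ with $\nu$ obtained by adding one cell to $\mu$. The $E_{m,r}$ are defined by $e_m[X\frac{1-z}{1-q}]=\sum_{r=1}^m\frac{(z;q)_r}{(q;q)_r}E_{m,r}$. The following identities can be found in \cite{Hag04,DIV,DR}:
\begin{gather}
e_m=\sum_{r=1}^mE_{m,r},\qquad \omega p_m=\sum_{r=1}^m\frac{[m]_q}{[r]_q}E_{m,r},\qquad
\nabla E_{m,r}=t^{m-r}\Theta_{h_{m-r}}\Ht_{(r)},\label{eq:E}\\
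\Theta_{e_k}\nabla e_{n-k}=\Delta'_{e_{n-k-1}}e_n\quad(0\le k<n),\qquad
\Delta_{e_k}e_n^*=h_k^*\,e_{n-k}^*.\label{eq:ThetaDelta}
\end{gather}
In particular $\Theta_{e_{n-1}}e_1=e_n$.

Let $\cO\subset\mathbb Q(q,t)$ be the ring of fractions whose denominator is not divisible by $1+q$, and let $\Lambda_\cO$ be the $\cO$-span of the Schur functions. We write $\equiv$ for equality at $q=-1$ of elements of $\Lambda_\cO$.

\begin{lemma}\label{lem:regular}
Let $f$ have rational coefficients. In the Schur basis, the entries of $\Delta_f$ and $\Delta'_f$ are regular at the point $(q,t)=(-1,0)$, and so belong to $\cO$. The entries of $\Theta_f$ have no pole along $t=0$.
\end{lemma}
\begin{proof}
The matrix expressing the $\Ht_\mu$ in Schur functions has polynomial entries. At $t=0$ it is triangular (after conjugating $\mu$), with powers of $q$ on the diagonal. So its inverse is regular at $(q,0)$ for every $q\neq0$. The eigenvalues of $\Delta_f$ and $\Delta_f'$ are polynomials, and $\Pi_\mu^{\pm1}$ and $f^*$ have no pole along $t=0$.
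\end{proof}

\subsection{Hall--Littlewood polynomials}

The Hall--Littlewood polynomials $P_\nu=P_\nu(X;t)$ form the basis dual to the $Q'_\nu$, so that $s_\lambda=\sum_\nu K_{\lambda\nu}(t)P_\nu$. We have $P_{(1^k)}=e_k$, and $P_{(r)}=h_r[(1-t)X]/(1-t)$ for $r\geq1$. Hence the operators $L_r=P_{(r)}^\perp$ satisfy
\begin{equation}\label{eq:L}
F[X+(1-t)y]=F[X]+(1-t)\sum_{r\ge1}y^r\,(L_rF)[X].
\end{equation}
Let $\HH_rF$ be the coefficient of $z^r$ in $F[X-(1-t)/z]\,\Omega[zX]$. These are Jing's operators \cite{Jing}. They satisfy $Q'_\nu=\HH_{\nu_1}\cdots\HH_{\nu_\ell}1$ and $\HH_r\HH_{r+1}=t\,\HH_{r+1}\HH_r$.

\begin{defi}
For $a\ge b\ge0$, let $Q_{a,b}=Q'_\nu$ and $P_{a,b}=P_\nu$, where $\nu=(2^b,1^{a-b})$ has columns of lengths $a$ and $b$. Let $\cV$ be the span of the $Q_{a,b}$.
\end{defi}

The properties of Jing's operators give
\begin{equation}\label{eq:Htwo}
\HH_2Q_{a,b}=Q_{a+1,b+1},\qquad \HH_1Q_{a,b}=t^b\,Q_{a+1,b}.
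\end{equation}
The Pieri rules \cite[III, (5.7) and (3.2)]{Mac}, in dual form and for two columns, read
\begin{gather}
L_1Q_{a,b}=[a-b]\,Q_{a-1,b}+[b]\,Q_{a,b-1},\qquad L_2Q_{a,b}=[b]\,Q_{a-1,b-1},\qquad L_rQ_{a,b}=0\ \ (r\ge3),\label{eq:Ltwo}\\
e_k^\perp Q_{a,b}=\sum_s\qbin{a-b}{k-s}_t\qbin bs_t\,Q_{a-k+s,\,b-s}.\label{eq:etwo}
\end{gather}
Terms whose indices are out of range always have coefficient zero.

\subsection{The Hilbert series in dual form}

For an operator $A$, let $\widehat A=\omega A\omega$, and let $A^\top$ be its adjoint. For $g$ without constant term, and for $n\ge1$, put
\[
\Phi(g)=M\,\mathbf\Pi\,g^*,\qquad U_n=\widehat\Theta_{e_1}^{\,n-1}h_1.
\]

\begin{lemma}\label{lem:dual}
For $g$ homogeneous of degree $n\ge1$,
\[
\Theta_f\Phi(g)=\Phi(fg),\qquad \Delta_f\Phi(g)=\Phi\big(\widehat\Delta_f^\top g\big),\qquad \Hilb\Phi(g)=\langle U_n,g\rangle.
\]
Furthermore,
\begin{equation}\label{eq:seeds}
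\Ht_{(r)}=[r]_q\Phi(P_{(r)}),\qquad \nabla E_{m,r}=t^{m-r}[r]_q\Phi(h_{m-r}P_{(r)}),\qquad \nabla\omega p_m=[m]_q[m]_t\Phi(h_m).
\end{equation}
\end{lemma}
\begin{proof}
The first identity is the definition of $\Theta_f$. As $\Phi(h_1)=h_1$, it gives $U_n=\omega\Phi(h_1^n)$. Pairing the Cauchy identity in \eqref{eq:basic} with $\omega g[Y]$, we get
\[
\Phi(g)=\sum_{\mu\vdash n}\frac{M\Pi_\mu}{w_\mu}\,\langle\omega\Ht_\mu,g\rangle\,\Ht_\mu.
\]
This proves the second identity. It also shows that $\langle\omega\Phi(g),g'\rangle$ is symmetric in $g$ and $g'$, and $g'=h_1^n$ gives the third.

By \eqref{eq:basic} we have $P_{(r)}^*=\Ht_{(r)}/((1-t)(q;q)_r)$, while $\Pi_{(r)}=(q;q)_{r-1}$. This gives the formula for $\Ht_{(r)}$. The other two follow from \eqref{eq:E} and from $\sum_{r=1}^mt^{m-r}h_{m-r}P_{(r)}=[m]_th_m$, which is the degree $m$ part of $\Omega[tX]\,\Omega[(1-t)X]=\Omega[X]$.
\end{proof}

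\section{The two-column formula}\label{sec:two}

In this section we prove Theorem~\ref{thm:main}. We first isolate the dependence on $q$ of two operators.

\begin{lemma}\label{lem:operators}
In positive degrees, we have $\Theta_{e_1}=(e_1+\sD_1)/M$ and
\[
\widehat\Theta_{e_1}=\sum_{r\ge1}[r]_q\,\HH_{r+1}L_r,\qquad \widehat\Delta_{e_1}=\sum_{r\ge1}[r]_q\,\HH_rL_r.
\]
\end{lemma}
\begin{proof}
If $\nu$ is obtained by adding a cell to $\mu\ne\varnothing$, then $\Pi_\nu/\Pi_\mu=1-(B_\nu-B_\mu)$. Therefore
\[
M\Theta_{e_1}=e_1-(\Delta_{e_1}e_1-e_1\Delta_{e_1})=e_1+(\sD_0e_1-e_1\sD_0)/M=e_1+\sD_1,
\]
where $e_1$ acts by multiplication. Since $\omega F=(-1)^{\deg F}F[-X]$, it follows that $\widehat\Theta_{e_1}F$ and $\widehat\Delta_{e_1}F$ are the coefficients of $z^1$ and $z^0$ in
\[
\Omega[zX]\,\frac{F[X]-F[X-M/z]}M.
\]
Put $X'=X-(1-t)/z$, so that $X=X'+(1-t)/z$ and $X-M/z=X'+(1-t)q/z$. By \eqref{eq:L}, the fraction equals $\sum_{r\geq 1}[r]_q\,z^{-r}(L_rF)[X']$. We conclude by the definition of $\HH_r$.
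\end{proof}

\begin{prop}\label{prop:U}
We have $U_1=Q_{1,0}$. For $n\ge1$, we have $U_n\in\Lambda_\cO$ and
\[
L_1U_n\equiv\sum_jd_{n-1,j}\,Q_{n-1-j,\,j},\qquad U_{n+1}\equiv\sum_jd_{n-1,j}\,Q_{n-j,\,j+1}.
\]
\end{prop}
\begin{proof}
The operators $\HH_r$ and $L_r$ do not involve $q$, so $\widehat\Theta_{e_1}$ preserves $\Lambda_\cO$ and the relation $\equiv$. In its expansion in Lemma~\ref{lem:operators}, the term $r=2$ vanishes at $q=-1$, and the terms $r\ge3$ vanish on $\cV$. By induction, $U_n|_{q=-1}\in\cV$ and $U_{n+1}\equiv\HH_2L_1U_n$. Thus $L_1U_n\equiv(L_1\HH_2)^{n-1}1$. By \eqref{eq:Htwo} and \eqref{eq:Ltwo},
\begin{equation}\label{eq:step}
L_1\HH_2\,Q_{a,b}=[b+1]\,Q_{a+1,b}+[a-b]\,Q_{a,b+1},
\end{equation}
which gives the recurrence \eqref{eq:d} for the coefficients.
\end{proof}

\begin{remark}\label{rem:simsun}
A permutation is \emph{simsun} \cite{Sun} if, for every $p$, its subword of letters at most $p$ has no three consecutive decreasing letters. Take a simsun permutation of $n-1$ with $j$ descents. The letter $n$ can be inserted in $j+1$ gaps that preserve the number of descents, and in $n-1-2j$ gaps that increase it. Give an insertion the weight $t^i$ if there are $i$ gaps of the same kind to its right. Then $d_{n,j}$ is the total weight of the simsun permutations of $n$ with $j$ descents. Up to a simple factor, the same polynomials occur in an expansion of Carlitz's $q$-Eulerian polynomials by Han, Jouhet and Zeng \cite{HJZ}.
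\end{remark}

We now turn to the operators dual to $\Theta_{s_\lambda}$ and $\Delta_{h_l}$.

\begin{lemma}\label{lem:skew}
For every $\lambda$, the function $s_\lambda^\perp Q_{a,b}$ is an $\N[t]$-combination of the $Q_{a',b'}$.
\end{lemma}
\begin{proof}
Since $K_{\lambda\nu}(t)\in\N[t]$, it suffices to treat $P_\nu^\perp$. The span $I$ of the $P_\nu$ with $\nu_1\ge3$ is the orthogonal complement of $\cV$. It is an ideal by \eqref{eq:etwo}, so $f^\perp$ vanishes on $\cV$ for $f\in I$. By \eqref{eq:Ltwo}, we have $P_{(2)}P_{a,b}=[b+1]P_{a+1,b+1}$ modulo $I$. Hence $P_{k+c,c}=e_kP_{(2)}^c/[c]!$ modulo $I$, and
\[
P_{k+c,c}^\perp\,Q_{a,b}=\qbin bc_t\,e_k^\perp Q_{a-c,b-c}.
\]
We conclude by \eqref{eq:etwo}.
\end{proof}

The next lemma holds for generic $q$. Its first assertion goes back to Stembridge \cite{Ste}, and Qu \cite{Qu} gave a triangular formula of the same kind for $\nabla$.

\begin{lemma}\label{lem:Delta}
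The space $\cV$ is spanned by the $\omega\Ht_\mu$ with $\mu_1\le2$, and so is preserved by every $\widehat\Delta_f$. Moreover,
\begin{equation}\label{eq:Delta}
\sum_{l\ge0}u^l\,\widehat\Delta_{h_l}Q_{a,b}=\sum_{s=0}^b\qbin bs_t\frac{(ut^{b-1})^s}{(u;t)_{a+s}\,(qu;t)_b}\,Q_{a+s,b-s}.
\end{equation}
At $q=-1$, the coefficients on the right belong to $\N[t][[u]]$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:operators}, \eqref{eq:Htwo} and \eqref{eq:Ltwo} give
\begin{equation}\label{eq:bidiag}
\widehat\Delta_{e_1}Q_{a,b}=\big([a]+q[b]\big)\,Q_{a,b}+t^{b-1}[b]\,Q_{a+1,b-1}.
\end{equation}
The diagonal entry is $B_\mu$ for $\mu=(2^b,1^{a-b})$. As $B_\mu$ determines $\mu$, the eigenvector with leading term $Q_{a,b}$ is a multiple of $\omega\Ht_\mu$. This proves the first assertion.

Let $c_s(a,b)$ be the coefficient of $Q_{a+s,b-s}$ on the right of \eqref{eq:Delta}. These coefficients define a triangular operator on $\cV$ with diagonal entries $c_0(a,b)=\sum_lu^lh_l[B_\mu]$. It therefore suffices to show that this operator commutes with \eqref{eq:bidiag}. This means that, for $1\le s\le b$,
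\[
[s](t^a-qt^{b-s})\,c_s(a,b)=t^{b-1}[b]\,c_{s-1}(a+1,b-1)-t^{b-s}[b-s+1]\,c_{s-1}(a,b).
\]
We have $[s]\qbin bs_t=[b]\qbin{b-1}{s-1}_t=[b-s+1]\qbin b{s-1}_t$. After removing the common factors, what remains is the identity
\[
ut^{s-1}(t^a-qt^{b-s})=(1-qut^{b-1})-(1-ut^{a+s-1}).
\]
Finally, since $a\ge b$, the denominator at $q=-1$ is $\prod_{i=0}^{b-1}(1-u^2t^{2i})\prod_{i=b}^{a+s-1}(1-ut^i)$.
\end{proof}

\begin{defi}
A homogeneous function $F=\Phi(g)$ of positive degree is \emph{admissible} if $g\in\Lambda_\cO$ and $\langle Q_{a,b},g\rangle|_{q=-1}\in\N[t]$ for all $a,b$. It is \emph{null} if, in addition, all these polynomials are zero.
\end{defi}

\begin{prop}\label{prop:adm}
\leavevmode
\begin{enumerate}[(i)]
\item If $F$ is admissible, then $\Hilb F|_{q=-1}\in\N[t]$.
\item The operators $\Theta_{s_\lambda}$ and $\Delta_{h_l}$ preserve admissible functions.
\item The operators $\Theta_{s_\lambda}$ and $\Delta_{s_\lambda}$ preserve null functions.
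\item The functions $\nabla E_{m,r}$, $\nabla e_m$ and $\nabla\omega p_m$ are admissible, and $\Ht_{(r)}$ is null for $r\ge2$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:dual} and Proposition~\ref{prop:U}.

Applying $\Theta_f$ or $\Delta_f$ replaces $g$ by $fg$ or $\widehat\Delta_f^\top g$. For $f$ a Schur function both lie in $\Lambda_\cO$, by Lemma~\ref{lem:regular}. Their scalar products with $Q_{a,b}$ are $\langle f^\perp Q_{a,b},g\rangle$ and $\langle\widehat\Delta_fQ_{a,b},g\rangle$. So Lemmas~\ref{lem:skew} and~\ref{lem:Delta} give (ii). They also show that $f^\perp Q_{a,b}$ and $\widehat\Delta_fQ_{a,b}$ lie in $\cV\cap\Lambda_\cO$, which is the $\cO$-span of the $Q_{a',b'}$. This gives (iii).

For (iv) we use \eqref{eq:seeds}. The function $\Ht_{(1)}=\Phi(h_1)$ is admissible. The function $\Ht_{(2)}$ is null because $[2]_q\equiv0$, and $\Ht_{(r)}$ is null for $r\ge3$ because $P_{(r)}$ is orthogonal to $\cV$. By (ii) and \eqref{eq:E}, the $\nabla E_{m,r}$ and their sum $\nabla e_m$ are admissible. Lastly, $[m]_q$ specializes to $0$ or $1$, and $\langle Q_{a,b},h_m\rangle\in\N[t]$.
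\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is contained in Proposition~\ref{prop:adm}. For (i), Lemma~\ref{lem:dual} gives
\[
\Hilb\Theta_f\nabla e_m=\sum_{r=1}^mt^{m-r}[r]_q\,\langle L_rU_n,\,fh_{m-r}\rangle.
\]
At $q=-1$ the term $r=2$ vanishes, and so do the terms $r\ge3$, since $U_n|_{q=-1}\in\cV$. Proposition~\ref{prop:U} evaluates the term $r=1$.
\end{proof}

\begin{example}
We have $d_{4,0}=1$, $d_{4,1}=3+5t+3t^2$ and $d_{4,2}=2+2t$. Taking $f=1$ and $m=5$, we find
\[
\Hilb\nabla e_5|_{q=-1}=t^4\big(t^6d_{4,0}+t^3d_{4,1}+t^2d_{4,2}\big)=t^6(2+5t+5t^2+3t^3+t^4),
\]
a $t$-analogue of the Euler number $16$.
\end{example}

\section{Permutations}\label{sec:perm}

In this section we prove Theorem~\ref{thm:perm}.

\begin{defi}[\cite{CJV}]
Let $\sigma\in\mathfrak S_n$ and $\sigma_0=0$. An index $p\in\{2,\dots,n\}$ is \emph{monotone} if $\sigma_{p-2},\sigma_{p-1},\sigma_p$ is increasing or decreasing. In this case, let $c_p$ count the letters among $\sigma_1,\dots,\sigma_{p-1}$ whose value is strictly between $\sigma_{p-1}$ and $\sigma_p$. Otherwise, let $c_p$ count those whose value is on the same side of $\sigma_p$ as $\sigma_{p-1}$. Then $\monot(\sigma)$ is the number of monotone indices, and $\invt(\sigma)=\sum_pc_p$.
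\end{defi}

Let $R_{n,m}$ be the sum of $t^{\invt(\sigma)}$ over the $\sigma\in\mathfrak S_n$ with $n-\monot(\sigma)=m$. We refine it according to the last letter. The \emph{type} of $\sigma$ is $(n-\sigma_n,\sigma_n-1)$ if $\sigma_{n-1}<\sigma_n$, and $(\sigma_n-1,n-\sigma_n)$ otherwise. For $i+j=n-1$, let $t^{-i}\gamma_m(i,j)$ be the contribution of the permutations of type $(i,j)$ to $R_{n,m}$. Here $m$ may be any integer, and $\gamma_m(0,0)=\chi(m=1)$.

\begin{lemma}
We have $\gamma_m(i,0)=0$ for $i\ge1$. For all $i,j\ge0$,
\begin{equation}\label{eq:diff}
\gamma_m(i,j+1)-\gamma_m(i+1,j)=\gamma_m(i,j)+t^{i+1}\gamma_{m-1}(j,i).
\end{equation}
\end{lemma}
\begin{proof}
We use the generating tree of \cite{CJV}. Let $\sigma\in\mathfrak S_n$ have type $(i_0,j_0)$. Append a letter $l\in\{1,\dots,n+1\}$, increase the former letters that are at least $l$ by one, and let $(i,n-i)$ be the new type.

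Suppose that $\sigma$ ends with an ascent; the other case is symmetric. If $l>\sigma_n$, then $m$ is unchanged, $i=n+1-l$ ranges over $0,\dots,i_0$, and $\invt$ increases by $i_0-i$. If $l\le\sigma_n$, then $m$ increases by one, $i=l-1$ ranges over $0,\dots,j_0$, and $\invt$ increases by $n-i$. Hence
\[
\gamma_m(i,n-i)=\sum_{p=i}^{n-1}\Big(\gamma_m(p,n-1-p)+t^{p+1}\gamma_{m-1}(n-1-p,p)\Big),
\]
and both claims follow.
\end{proof}

The key point is that the two terms on the left of \eqref{eq:diff} can be computed separately.

\begin{lemma}
For $i,j\ge0$ and $N=i+j$,
\begin{align}
\gamma_m(i+1,j)&=t[m-1]\,\gamma_m(i,j)+t^m[N+3-m]\,\gamma_{m-2}(i,j),\label{eq:alpha}\\
\gamma_m(i,j+1)&=[m]\,\gamma_m(i,j)+t^{i+1}\gamma_{m-1}(j,i)+t^m[N+3-m]\,\gamma_{m-2}(i,j).\label{eq:beta}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:diff}, the two identities are equivalent. Let $\varepsilon_m(i,j)$ be the left side of \eqref{eq:alpha} minus its right side. We have $\varepsilon_m(i,0)=0$. Indeed, all terms vanish for $i\ge1$, and for $i=0$ we use $[m-1]\chi(m=1)=[3-m]\chi(m=3)=0$. In particular the lemma holds for $N=0$.

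Assume that it holds for $N$, and let $i+j=N$. Three applications of \eqref{eq:diff} give
\begin{align*}
\varepsilon_m(i,j+1)-\varepsilon_m(i+1,j)={}&\gamma_m(i+1,j)+t^{i+2}\gamma_{m-1}(j,i+1)\\
&-t[m-1]\big(\gamma_m(i,j)+t^{i+1}\gamma_{m-1}(j,i)\big)\\
&-t^m[N+4-m]\big(\gamma_{m-2}(i,j)+t^{i+1}\gamma_{m-3}(j,i)\big).
\end{align*}
Expand the first term by \eqref{eq:alpha} and the second by \eqref{eq:beta}. The terms in $\gamma_m(i,j)$, $\gamma_{m-1}(j,i)$ and $\gamma_{m-3}(j,i)$ cancel. The coefficient of $\gamma_{m-2}(i,j)$ is
\[
t^m[N+3-m]+t^{N+3}-t^m[N+4-m]=0.
\]
So $\varepsilon_m$ is constant on the pairs of sum $N+1$, and it vanishes at $(N+1,0)$.
\end{proof}

\begin{prop}
For $n\ge1$ and all $m$,
\begin{equation}\label{eq:R}
R_{n+1,m}=[m]\,R_{n,m}+t^{m-1}R_{n,m-1}+t^{m-1}[n+2-m]\,R_{n,m-2}.
\end{equation}
\end{prop}
\begin{proof}
Multiply \eqref{eq:alpha} by $t^{-i-1}$ and sum over $i+j=n-1$. This gives
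\[
R_{n+1,m}=\gamma_m(0,n)+[m-1]\,R_{n,m}+t^{m-1}[n+2-m]\,R_{n,m-2}.
\]
So \eqref{eq:R} is equivalent to $\gamma_m(0,n)=t^{m-1}S_{n,m}$, where $S_{n,m}=R_{n,m}+R_{n,m-1}$. This holds for $n=1$, since the only nonzero values are $\gamma_1(0,1)=1$ and $\gamma_2(0,1)=t$. Suppose that it holds for $n$. Adding two instances of \eqref{eq:R}, we get
\[
S_{n+1,m}=[m]\,S_{n,m}+t^{m-2}[n+3-m]\,S_{n,m-2}.
\]
As $\gamma_{m-1}(n,0)=0$, Equation~\eqref{eq:beta} gives
\[
\gamma_m(0,n+1)=[m]\,\gamma_m(0,n)+t^m[n+3-m]\,\gamma_{m-2}(0,n)=t^{m-1}S_{n+1,m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $n\geq2$. By \eqref{eq:R}, the term $R_{n-1,p}$ contributes to $R_{n,p}$, $R_{n,p+1}$, $R_{n,p+2}$ with respective weights
\begin{equation}\label{eq:weights}
[p],\qquad t^p,\qquad t^{p+1}[n-1-p].
\end{equation}
Put $m=n-j$, so that $D_{n,j}=\sum_{p\ge m}R_{n,p}$. The weight of $R_{n-1,p}$ in $D_{n,j}$ is $[n]=[m-1]+t^{m-1}[j+1]$ if $p\ge m$. It is $t^{m-1}[j+1]$ if $p\in\{m-1,m-2\}$, and $0$ otherwise. This is \eqref{eq:conj}.

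Let $A_n(z)=\sum_mR_{n,m}z^{n-m}$ be the right side of \eqref{eq:CJV}. The weights \eqref{eq:weights} say that $A_n=\mathcal R_nA_{n-1}$, where
\[
\mathcal R_nA(z)=\frac{(z^2-t^n)A(z)+t^{n-1}(1-z)(z+t)A(z/t)}{(1-t)z}.
\]
Set $\rho_{a,b}(z)=t^{\binom{b+1}2}\prod_{i=1}^a(z+t^i)$. Then $(z+t)\rho_{a,b}(z/t)=t^{-a}(z+t^{a+1})\rho_{a,b}(z)$. So, for $a+b=n-2$,
\[
\mathcal R_n\rho_{a,b}=\rho_{a,b}\,\frac{(1-t^{b+1})(z+t^{a+1})+t^{b+1}-t^{a+1}}{1-t}=[b+1]\,\rho_{a+1,b}+[a-b]\,\rho_{a,b+1}.
\]
This is the same rule as \eqref{eq:step}. Since $A_1=\rho_{0,0}$, we obtain $A_n=\sum_jd_{n-1,j}\,\rho_{n-1-j,j}$, which is \eqref{eq:product}.

For the left side of \eqref{eq:CJV}, we use the specialization \cite[III.2, Example~1]{Mac}, which gives $Q_{a,b}[1-v]=t^{\binom b2}\prod_{i=1}^a(t^{i-1}-v)$. By homogeneity,
\[
\sum_kz^k\,t^{a+b-k}\langle Q_{a,b},e_kh_{a+b-k}\rangle=Q_{a,b}[t-v]\Big|_{v=-z}=\rho_{a,b}(z).
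\]
We conclude by \eqref{eq:ThetaDelta} and Theorem~\ref{thm:main}(i), with $f=e_k$ and $m=n-k$.
\end{proof}

\section{Repeated labels}\label{sec:repeated}

In this section we prove Theorem~\ref{thm:range}. We need three identities of D'Adderio and Romero: the first two are \cite[Theorem~4.2]{DR}, and the third combines \cite[Lemma~7.2 and Theorem~3.2]{DR}. They are
\begin{gather}
h_j^\perp\Theta_{e_k}=\sum_{i=0}^j\Theta_{e_{k-j+i}}\Delta_{e_{j-i}}h_i^\perp,\qquad
h_j^\perp\Theta_{h_k}=\sum_{i=0}^j\Delta_{h_{j-i}}\Theta_{h_{k-j+i}}h_i^\perp,\label{eq:commute}\\
G_{n,r}:=\Theta_{e_{n-r}}\Ht_{(r)}=\sum_{i=0}^r(-1)^{r-i}q^{\binom{r-i}2-\binom r2}\qbin ri_q\,e_n\big[X[i]_q\big]\qquad(1\le r\le n).\label{eq:G}
\end{gather}
Recall also that $\qbin ri_{-1}$ is $0$ if $r$ is even and $i$ is odd, and is $\binom{\lfloor r/2\rfloor}{\lfloor i/2\rfloor}$ otherwise.

\subsection{The positive cases}

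\begin{prop}\label{prop:hook}
If $m\geq1$ and $\mu\vdash k+l+m$ is a hook, then $\langle\Theta_{e_k}\Theta_{e_l}\nabla e_m,h_\mu\rangle|_{q=-1}\in\N[t]$.
\end{prop}
\begin{proof}
The scalar product is the Hilbert series of
\[
h_{\mu_1}^\perp\Theta_{e_k}\Theta_{e_l}\nabla e_m=\sum_{r=1}^mt^{m-r}\,h_{\mu_1}^\perp\Theta_{h_{m-r}}\Theta_{e_k}\Theta_{e_l}\Ht_{(r)}.
\]
Move the skewing operator to the right with \eqref{eq:commute}, and use $h_{r-s}^\perp\Ht_{(r)}=\qbin rs_q\Ht_{(s)}$, which follows from \eqref{eq:basic}. We obtain a sum of terms of the form
\[
t^{m-r}\qbin rs_q\,\Delta_{h_{i_1}}\Theta_{h_{i_2}}\Theta_{e_{i_3}}\;\Delta_{e_{i_4}}\Theta_{e_{i_5}}\Delta_{e_{i_6}}\Ht_{(s)}.
\]
If $s=0$, such a term is $0$ or $t^{m-r}$. If $s\ge2$, it is null by Proposition~\ref{prop:adm}. If $s=1$, then $\Delta_{e_{i_4}}\Theta_{e_{i_5}}\Delta_{e_{i_6}}e_1$ is either zero or
\[
\Delta_{e_{i_4}}e_{i_5+1}=\big(\Delta'_{e_{i_4}}+\Delta'_{e_{i_4-1}}\big)e_{i_5+1}.
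\]
By \eqref{eq:ThetaDelta}, each of these two summands is zero or of the form $\Theta_{e_a}\nabla e_b$, hence admissible. The three remaining operators preserve admissibility.
\end{proof}

A \emph{labelled Dyck path} of size $n$ consists of integers $a_1,\dots,a_n$ with $a_1=0$ and $0\le a_{i+1}\le a_i+1$, and of positive labels $\ell_1,\dots,\ell_n$ with $\ell_i<\ell_{i+1}$ whenever $a_{i+1}=a_i+1$. The label $\ell_i$ lies in \emph{diagonal} $a_i$. The $\area$ is $\sum a_i$. The $\dinv$ counts the pairs $i<j$ with either $a_i=a_j$ and $\ell_i<\ell_j$, or $a_i=a_j+1$ and $\ell_i>\ell_j$.

By the compositional shuffle theorem \cite{CM}, $\nabla E_{n,r}$ is the sum of $q^{\dinv}t^{\area}\prod x_{\ell_i}$ over the paths of size $n$ with $r$ labels in diagonal $0$. We also use the undecorated case of the schedule formula \cite[Theorem~5]{IV}. It states that the sum of $q^{\dinv}$, over the paths having $y_{i,c}$ labels $c$ in diagonal $i$ for all $i$ and $c$, is
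\begin{equation}\label{eq:schedule}
\prod_{y_{i,c}>0}\qbin{v_{i,c}+y_{i,c}-1}{y_{i,c}}_q,\qquad v_{i,c}=\chi(i=0)+\sum_{c'>c}y_{i,c'}+\sum_{c'<c}y_{i-1,c'}.
\end{equation}
The next proposition is a direct consequence of these two results.

\begin{prop}\label{prop:small}
If $k\le1$, then $C_{k,\mu}\in\N[t]$ for all $\mu$.
\end{prop}
\begin{proof}
The array $(y_{i,c})$ determines the area and the labels used, and \eqref{eq:schedule} is nonnegative at $q=-1$. This settles $k=0$.

Let $k=1$. By \eqref{eq:ThetaDelta}, we have $\Phi(h_je_{n-j})=\Delta_{e_j}\Phi(e_n)$. Together with \eqref{eq:E} and \eqref{eq:commute}, this gives
\[
t^{-n}h_1^\perp\nabla E_{n+1,1}=\Delta_{e_1}\Phi(h_{n-1}e_1)=\Delta_{e_{n-1}}\Phi(h_1e_{n-1})=\Delta_{e_{n-1}}e_n=\nabla e_n+\Delta'_{e_{n-2}}e_n.
\]
Now $\langle\nabla E_{n+1,1},h_1h_\mu\rangle$ enumerates the paths with a single label in diagonal $0$, one label $1$, and $\mu_c$ labels $c+1$ for each $c\geq1$. Those whose label $1$ is in diagonal $0$ contribute $t^n\langle\nabla e_n,h_\mu\rangle$. Indeed, deleting this label and lowering the others by one diagonal preserves $\dinv$ and produces an arbitrary path of size $n$ with the remaining labels. So $t^n\langle\Delta'_{e_{n-2}}e_n,h_\mu\rangle$ enumerates the other paths. They are singled out by the condition $y_{0,1}=0$ on the array, so \eqref{eq:schedule} applies again.
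\end{proof}

\subsection{Negative coefficients}

Put $\sE=\prod_c(1+x_c)$ and $\sZ=\prod_c(1-x_c^2)$.

\begin{lemma}\label{lem:low}
Let $\mu\vdash n$ and $r=n-k\geq1$. The constant term of $C_{k,\mu}$ is the coefficient of $x^\mu$ in $(1-\sZ)^s$ if $r=2s$, and in $(\sE-1)(1-\sZ)^s$ if $r=2s+1$. If $r=2s$, the coefficient of $t$ in $C_{k,\mu}$ is the coefficient of $x^\mu$ in $(\sZ-\sE+e_1\sE)(1-\sZ)^{s-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:E}, \eqref{eq:ThetaDelta} and Lemma~\ref{lem:regular},
\[
\Delta'_{e_{r-1}}e_n=G_{n,r}+t\,\Theta_{e_1}G_{n-1,r-1}+O(t^2),
\]
where the second term is absent for $r=1$. By Lemma~\ref{lem:regular} again, we may set $q=-1$ in each Taylor coefficient in $t$. Note that $G_{n,r}$ does not depend on $t$.

At $q=-1$, the series $\sum_ne_n[X[i]_q]$ equals $\sZ^p$ if $i=2p$, and $\sE\sZ^p$ if $i=2p+1$. For $r=2s$, the coefficient in \eqref{eq:G} is $(-1)^p\binom sp$ if $i=2p$, and $0$ if $i$ is odd. For $r=2s+1$, it is $(-1)^p\binom sp$ if $i=2p+1$, and the opposite if $i=2p$. This gives the constant terms.

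At $q=-1$, the substitution $X\mapsto X+M/z$ fixes the even power sums. So $e_1+\sD_1$ commutes with multiplication by $\sZ$; it also kills constants. If moreover $t=0$, then $\sE[X+M/z]=\sE\cdot(1+2\sum_{j\ge1}z^{-j})$. Lemma~\ref{lem:operators} then gives
\[
\Theta_{e_1}(\sE-1)=\tfrac12(e_1+\sD_1)\sE=\sE\sum_{j\ge2}(-1)^je_j=\sZ-\sE+e_1\sE.\qedhere
\]
\end{proof}

Let $N(\nu,s)$ be the number of sequences of $s$ nonempty sets in which each $c$ belongs to exactly $\nu_c$ sets. Expanding the product, we see that
\begin{equation}\label{eq:sign}
\text{the coefficient of $x^{2\nu}$ in $(1-\sZ)^s$ is }(-1)^{|\nu|-s}N(\nu,s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(i) Hooks are covered by Proposition~\ref{prop:hook}. Suppose that $\mu_2\ge2$, and put $\nu_c=\lfloor\mu_c/2\rfloor$ and $s=|\nu|-1\ge1$. Then $N(\nu,s)>0$, as one may take the set $\{1,2\}$ followed by singletons. Let $r=2s$ if all parts of $\mu$ are even, and $r=2s+1$ otherwise. By Lemma~\ref{lem:low} and \eqref{eq:sign}, the constant term of $C_{n-r,\mu}$ is $-N(\nu,s)<0$.

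(ii) Put $r=n-k$. The case $k\le1$ is Proposition~\ref{prop:small}, and for $r=1$ the symmetric function is $e_n$. Assume from now on that $k\ge2$ and $r\geq2$.

\emph{The case $r=2$.} Let $[j]_{q,t}=(t^j-q^j)/(t-q)$. We have $e_j[M]=(-1)^{j-1}M[j]_{q,t}$ for $j\geq1$, so $\sD_0=1-M\Delta_{e_1}$ gives the well-known formula
\[
\Delta'_{e_1}e_n=-e_n+\sum_{j=1}^n[j]_{q,t}\,e_je_{n-j}.
\]
Only the Schur functions $s_{(2^b,1^{n-2b})}$ occur, with coefficients $\sum_{j=b}^{n-b}[j]_{q,t}-\chi(b=0)$. At $q=-1$ we have $[j]_{q,t}+[j+1]_{q,t}=t^j$. If $n$ is odd, the coefficient is therefore $t^b+t^{b+2}+\dots+t^{n-b-1}-\chi(b=0)\in\N[t]$. If $n=2b\ge4$, then $C_{k,(2^b)}=[b]_{-1,t}$, which contains the term $-t^{b-2}$.

\emph{The case $r=2s+1\ge3$.} By the proof of (i), $C_{k,\mu}$ has a negative constant term for $\mu=(2^{s+1},1^{k-1})$.

\emph{The case $r=2s\ge4$.} If $k=2$, the same holds for $\mu=(2^{s+1})$. For $k\geq3$ we look at the coefficient of $t$. The monomials of $\sZ-\sE+e_1\sE$ having an odd exponent add up to
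\[
\sum_{j\ge1}\big((j-1)\,m_{(1^j)}+m_{(2,1^j)}\big).
\]
We apply Lemma~\ref{lem:low} and \eqref{eq:sign}. For $k=3$ and $\mu=(2^{s+1},1)$, the coefficient of $t$ in $C_{k,\mu}$ is $-(s+1)N(1^s,s-1)<0$. For $k\ge4$ and $\mu=(2^s,1^k)$, it is
\[
s\,N(1^{s-1},s-1)-(k-1)N(1^s,s-1)=s!\Big(1-\frac{(k-1)(s-1)}2\Big)<0.\qedhere
\]
\end{proof}

\section{Conclusion and future directions}

Three families were proposed in \cite{CJV} as candidates for positivity at $q=-1$. The polynomials $\langle\nabla e_n,h_\mu\rangle$ are covered by Proposition~\ref{prop:small}. The Hilbert series of $\nabla E_{n,r}$ and of $\nabla\omega p_n$, the latter known from \cite{CLV}, are the case $W=1$ of Theorem~\ref{thm:main}. Theorem~\ref{thm:range} shows that $h_1^n$ cannot be replaced by an arbitrary $h_\mu$ in Theorem~\ref{thm:main}. Two other natural extensions fail as well.

\begin{remark}
The operators $\Delta_{h_l}$ cannot be replaced by arbitrary $\Delta_{s_\lambda}$. Indeed, $U_3\equiv Q_{2,1}$, and \eqref{eq:bidiag} gives $\widehat\nabla^2Q_{2,1}\equiv t^2Q_{2,1}+(t^4-t^2)Q_{3,0}$. As $e_3=\Phi(e_2e_1)$, we obtain
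\[
\Hilb\Delta_{e_3}\nabla e_3\Big|_{q=-1}=t^2+(t^4-t^2)[3]=t^6+t^5-t^3.
\]
\end{remark}

\begin{remark}\label{rem:noschedule}
An $\N[t]$-combination of products of $q$-integers has nonnegative coefficients in $t$ for every real $q\ge-1$. This is not true of the Hilbert series in Theorem~\ref{thm:main}. Set $t=0$, so that $L_r=h_r^\perp$ and $\HH_rs_\nu=s_{(r,\nu)}$, straightened by the Jacobi--Trudi formula. Put $\eta=1+q$ and compute modulo $\eta^2$ with Lemma~\ref{lem:operators}. The terms of $U_3,U_4,U_5,U_6$ with at least three columns are $\eta$ times
\[
s_3,\qquad s_4+s_{31},\qquad 2s_{41}+s_{32}+s_{311},\qquad 3s_{42}+3s_{411}-2s_{33}+2s_{321}+s_{3111}.
\]
The coefficients of $s_{43}$ and $s_{331}$ in $U_7$ are then $\eta$ and $-6\eta$. Hence
\[
\Hilb\Theta_{s_{33}}e_1\Big|_{t=0}=-5(1+q)+O\big((1+q)^2\big),
\]
which is negative for $q$ slightly larger than $-1$.
\end{remark}

Two problems remain open. Our proof of \eqref{eq:conj} is by induction, and a bijection explaining the weights \eqref{eq:weights} would be welcome. Also, Theorem~\ref{thm:range} treats each of $k$ and $\mu$ when the other varies; we do not know a description of the individual pairs $(k,\mu)$ for which $C_{k,\mu}\in\N[t]$.

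\begin{thebibliography}{99}

\bibitem{BGLQZ} H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang, \emph{A proof of the Theta conjecture}, arXiv:2611.12451 (2026).

\bibitem{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{CJV} S.~Corteel, M.~Josuat-Verg\`es and A.~Vanden Wyngaerd, \emph{Combinatorics of the Delta conjecture at $q=-1$}, arXiv preprint (February 2023).

\bibitem{CLV} S.~Corteel, A.~Lazar and A.~Vanden Wyngaerd, \emph{Decorated square paths at $q=-1$}, arXiv:2408.10640 (2024).

\bibitem{DILRV} M.~D'Adderio, A.~Iraci, Y.~Le Borgne, M.~Romero and A.~Vanden Wyngaerd, \emph{Tiered trees and Theta operators}, Int. Math. Res. Not. (2023).

\bibitem{DIV} M.~D'Adderio, A.~Iraci and A.~Vanden Wyngaerd, \emph{Theta operators, refined Delta conjectures, and coinvariants}, Adv. Math. \textbf{376} (2021), 107447.

\bibitem{DR} M.~D'Adderio and M.~Romero, \emph{New identities for Theta operators}, Trans. Amer. Math. Soc. \textbf{376} (2023). Numbering as in arXiv:2012.06402.

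\bibitem{GHT} A.~M.~Garsia, M.~Haiman and G.~Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999).

\bibitem{Hag04} J.~Haglund, \emph{A proof of the $q,t$-Schr\"oder conjecture}, Int. Math. Res. Not. (2004).

\bibitem{Hag08} J.~Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.

\bibitem{HRW} J.~Haglund, J.~B.~Remmel and A.~T.~Wilson, \emph{The Delta conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{HJZ} G.-N.~Han, F.~Jouhet and J.~Zeng, \emph{Two new triangles of $q$-integers via $q$-Eulerian polynomials of type $A$ and $B$}, Ramanujan J. \textbf{31} (2013).

\bibitem{II} G.~Interdonato and A.~Iraci, \emph{The Theta conjecture}, arXiv:2609.17744 (2026).

\bibitem{IV} A.~Iraci and A.~Vanden Wyngaerd, \emph{A valley version of the Delta square conjecture}, Ann. Comb. \textbf{25} (2021).

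\bibitem{Jing} N.~Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. \textbf{87} (1991).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Qu} M.~Qu, \emph{Schur positivity of the nabla operator on two-column modified Hall--Littlewood polynomials}, arXiv:2605.20954 (2026).

\bibitem{Ste} J.~R.~Stembridge, \emph{Some particular entries of the two-parameter Kostka matrix}, Proc. Amer. Math. Soc. \textbf{121} (1994).

\bibitem{Sun} S.~Sundaram, \emph{The homology representations of the symmetric group on Cohen--Macaulay subposets of the partition lattice}, Adv. Math. \textbf{104} (1994).

\end{thebibliography}

\end{document}
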